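\documentclass[11pt]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\tC}{\widetilde{\mathsf{C}}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\G}{\Gamma_{\mathrm f}}
\newcommand{\Rf}{R_{\mathrm f}}
\newcommand{\Rs}{R_{\mathrm s}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\av}[1]{\langle #1\rangle}
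\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{EDP-convergence for nonlinear reaction-diffusion systems\\ with fast reversible reactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract:}
We study mass-action reaction-diffusion systems with detailed balance in which some reactions are fast. We prove that their Wasserstein--cosh gradient structure EDP-converges with tilting to that of a cross-diffusion system on the slow manifold. The dimension, the diffusion coefficients, and the number and order of the fast reactions are arbitrary. The only condition on the fast network is uniqueness of its equilibria in each stoichiometric class, and this condition is necessary. Slow reactions of order below $1+2/d$ are admitted under the usual energy bound, and slow reactions of any order under an additional $\rL^p$-bound. The threshold $1+2/d$ cannot be raised. The limit functional is not convex, and our recovery sequences combine smoothing at well-chosen scales with an oscillating correction that restores the mobility.

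\section{Introduction}

Let species $X_1,\dots,X_I$ diffuse in a bounded Lipschitz domain $\Omega\subset\R^d$ and take part in finitely many reactions $\sum_j\alpha^r_jX_j\rightleftharpoons\sum_j\beta^r_jX_j$, where $\alpha^r\ne\beta^r$ belong to $[0,\infty[^I$. Under mass-action kinetics and detailed balance with respect to $w\in\,]0,\infty[^I$, the concentrations solve
\begin{equation}\label{eq:RDS}
\dot c_j=\delta_j\Delta c_j+\sum_r\gamma^r_j\,\kappa_r^\eps\,w^{(\alpha^r+\beta^r)/2}\Big(\frac{c^{\alpha^r}}{w^{\alpha^r}}-\frac{c^{\beta^r}}{w^{\beta^r}}\Big),\qquad\gamma^r=\beta^r-\alpha^r,
\end{equation}
with no-flux boundary conditions. Here $\delta_j>0$ and $c^\alpha=\prod_jc_j^{\alpha_j}$. Each reaction is either \emph{fast} ($r\in\Rf$, $\kappa^\eps_r=\kappa_r/\eps$) or \emph{slow} ($r\in\Rs$, $\kappa_r^\eps=\kappa_r$), with $\kappa_r>0$. We write $\G=\operatorname{span}\{\gamma^r:r\in\Rf\}$.

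The limit $\eps\to0$ of solutions has been studied for two species in \cite{BH}, and for $X_1+X_2\rightleftharpoons X_3$, where cross-diffusion appears, in \cite{BPR,DDJ}. System \eqref{eq:RDS} is also the gradient flow of the free energy $\cE$ for a dual dissipation potential $\cR_\eps^*=\cR^*_{\rm diff}+\cR^*_{\rm slow}+\frac1\eps\cR^*_{\rm fast}$, which is of Wasserstein type for diffusion and of cosh type for reactions. One may therefore ask for the limit of this structure. The appropriate notion is convergence in the sense of the energy-dissipation principle (EDP), and Stephan obtained the following result.

\begin{thm}[\cite{Ste}]\label{thm:Ste}
For two species and the single fast reaction $X_1\rightleftharpoons X_2$, the gradient systems $(Q,\cE,\cR^*_\eps)$ EDP-converge with tilting to $(Q,\cE,\cR^*_{\rm diff}+\chi_{\{\xi_1=\xi_2\}})$.
\end{thm}

An extension to linear networks is outlined in \cite[Sect.~6]{Ste}. Nonlinear networks \emph{without diffusion} were treated by Mielke, Peletier and Stephan \cite{MPS}. They assume a unique fast-equilibrium condition (UFEC) and, for the recovery sequence, a positivity and monotonicity property of the slow manifold. For nonlinear networks with diffusion, Heinze, Mielke and Stephan \cite{HMS} prove a chain rule and the liminf-estimate of a discrete-to-continuum limit, without fast reactions and under growth conditions at the exponent $1+2/d$. A general scheme for identifying effective dissipation potentials is given in \cite{Mie}. We know of no earlier $\Gamma$-convergence result for the dissipation functional of \eqref{eq:RDS} with a nonlinear fast reaction.

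Our main result (Theorems \ref{thm:Gamma} and \ref{thm:EDP}) is EDP-convergence with tilting for general networks, with
\begin{equation}\label{eq:Reff}
\cR^*_\eff=\cR^*_{\rm diff}+\cR^*_{\rm slow}+\chi_{\G^\perp}.
\end{equation}
It holds if and only if the UFEC does. No growth or monotonicity condition is placed on the fast reactions. Slow reactions must obey the growth condition of \cite{HMS}, or else the convergence is conditioned to an $\rL^p$-bound. Section \ref{sec:remarks} shows that such a restriction cannot be avoided.

Compactness and the liminf-estimate follow the strategy of \cite{Ste,MPS}. The difficulty is the recovery sequence. In \cite{Ste}, and also in the recent work \cite{FM} on nonlinear diffusion, it is obtained by mollification and convexity. This argument is not available here. For $X_1+X_2\rightleftharpoons X_3$ the slow manifold is $\{c_1c_2=c_3\}$, and the conserved quantity $c_1-c_2$ has a mobility of order $c_1+c_2$. At the states $(s,0,0)$ and $(0,s,0)$ this mobility is $s$. If we average these states and return to the manifold, only order $\sqrt s$ is left for large $s$.

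We proceed in three steps. First, we smooth at the parabolic scale $1/L$ and measure the damage by a defect function $\Lambda$. Secondly, we show that $L^2\log L\,\|\Lambda\|_{\rL^1}\to0$ along a sequence of scales. Thirdly, we observe that the mobility can only collapse near finitely many hyperplanes in concentration space. We add a conservative oscillation that keeps the trajectory away from them, except in thin layers where it crosses them steeply. The crossings cost $L^2\log L\,\|\Lambda\|_{\rL^1}$, which is exactly what the second step allows.

\section{Gradient structures}

A gradient system $(Q,\cE,\cR^*)$ consists of a state space, an energy, and a dual dissipation potential with Legendre transform $\cR$. Its flow is $\dot c\in\partial_\xi\cR^*(c,-\mathrm D\cE(c))$. We take $Q=\rL^1(\Omega;[0,\infty[^I)$. A \emph{tilt} is a Lipschitz function $V:\overline\Omega\to\R^I$, and $\cE^V(c)=\cE(c)+\int_\Omega V\cdot c\dd x$. The associated dissipation functional is
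\begin{equation}\label{eq:D}
\fD^V(c)=\int_0^T\cR(c,\dot c)+\cR^*(c,-\mathrm D\cE^V(c))\dd t .
\end{equation}
Trajectories are nonnegative elements of $\rL^1(\Omega_T;\R^I)$, where $\Omega_T=\,]0,T[\times\Omega$, and $\iint$ denotes integration over $\Omega_T$. Given $p>1$, we call a family of trajectories \emph{bounded} if $\operatorname{ess\,sup}_t\cE(c(t))$ and $\|c\|_{\rL^p(\Omega_T)}$ are uniformly bounded.

\begin{defn}[cf.\ \cite{MMP,Ste}]\label{def:EDP}
Let $\cE$ be lower semicontinuous and independent of $\eps$. The systems $(Q,\cE,\cR^*_\eps)$ \emph{EDP-converge with tilting} to $(Q,\cE,\cR^*_\eff)$ if, for every tilt $V$, their functionals $\fD^V_\eps$ $\Gamma$-converge in $\rL^1(\Omega_T)$, along bounded families, to the functional \eqref{eq:D} built from $\cR^*_\eff$.
\end{defn}

For $p\le1+2/d$ the $\rL^p$-bound will turn out to be redundant. We then have the usual conditioning to bounded energies.

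\section{Gradient system of reaction-diffusion systems}

\subsection{The gradient structure and its tilted flow}

With $E_B(s)=s\log s-s+1$, $\sC^*(s)=4\cosh(s/2)-4$ and $M_r(c)=\kappa_rc^{(\alpha^r+\beta^r)/2}$, we set
\[
\cE(c)=\int_\Omega\sum_jw_jE_B\Big(\frac{c_j}{w_j}\Big)\dd x,\qquad
\cR^*_{\rm diff}(c,\xi)=\frac12\int_\Omega\sum_j\delta_jc_j|\nabla\xi_j|^2\dd x .
\]
The potentials $\cR^*_{\rm slow}$ and $\cR^*_{\rm fast}$ are the sums of $\int_\Omega M_r(c)\sC^*(\gamma^r\cdot\xi)\dd x$ over $\Rs$ and $\Rf$. Tilting replaces $w$ by $w^V_j=w_j\mathrm e^{-V_j}$. We write $u_j=c_j/w_j^V$, so that $\mathrm D\cE^V(c)=\log u$. The tilted flow is
\[
\dot c_j=\delta_j\dv(\nabla c_j+c_j\nabla V_j)+\sum_r\gamma^r_j\,\frac{\kappa_r^\eps}{\kappa_r}\,M_r(w^V)\big(u^{\alpha^r}-u^{\beta^r}\big).
\]
We fix $p>1$ such that, with $|\alpha|_1=\sum_j\alpha_j$,
\begin{equation}\label{eq:p}
|\alpha^r|_1\le p,\qquad|\beta^r|_1\le p,\qquad|\alpha^r|_1+|\beta^r|_1<2p\qquad\text{for all \emph{slow} reactions.}
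\end{equation}

\subsection{The dissipation functional}

Let $\sC$ be the Legendre transform of $\sC^*$ and $\tC(a,b)=a\,\sC(b/a)$. Both $\tC(a,b)$ and $|b|^2/a$ are understood at $a=0$ as $0$ if $b=0$ and as $\infty$ otherwise. The function $\tC$ is convex and lower semicontinuous, and
\begin{equation}\label{eq:C}
\tfrac12|b|\log(1+|b|/a)\le\tC(a,b)\le\min\big\{2|b|\log(1+|b|/a),\ b^2/(2a)\big\}.
\end{equation}
The slope of reaction $r$ is $\cS_r(c)=2M_r(w^V)(u^{\alpha^r/2}-u^{\beta^r/2})^2$. It is the continuous extension of $M_r(c)\sC^*(\gamma^r\cdot\log u)$. Diffusion and slow reactions contribute the density
\[
\cD(c,J,b)=\sum_j\Big(\frac{|J_j|^2}{2\delta_jc_j}+2\delta_jw_j^V|\nabla\sqrt{u_j}|^2\Big)+\sum_{r\in\Rs}\Big(\tC(M_r(c),b_r)+\cS_r(c)\Big),
\]
whose integral is $\infty$ unless $\sqrt{u_j}\in\rL^2(0,T;\mathrm H^1(\Omega))$. For \emph{integrable} fluxes $J,b$ we write $(c,J,b)\in\CE$ if
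\begin{equation}\label{eq:CE}
\iint\dot\phi\cdot c+\sum_j\nabla\phi_j\cdot J_j+\sum_r(\phi\cdot\gamma^r)\,b_r=0\qquad\text{for all }\phi\in\mathrm C^1_c(]0,T[\times\overline\Omega;\R^I).
\end{equation}
We write $(c,J,b)\in\CE_0$ if \eqref{eq:CE} holds for those $\phi$ with values in $\G^\perp$. Only the slow $b_r$ enter then. Lipschitz test functions are admissible by approximation. As in \cite{Ste}, the precise meaning of \eqref{eq:D} for $\cR_\eps^*$ is
\begin{equation}\label{eq:Deps}
\fD^V_\eps(c)=\inf_{(c,J,b)\in\CE}\iint\cD(c,J,b)+\sum_{r\in\Rf}\Big(\tC\big(M_r(c)/\eps,b_r\big)+\frac1\eps\cS_r(c)\Big).
\end{equation}

\subsection{The slow manifold}

For $x\in\overline\Omega$ let $\cM_x=w^V(x)\,\overline{\exp(\G^\perp)}$, with products and exponentials taken componentwise. This is the closure of the set of positive $c$ with $\log u\in\G^\perp$. Our condition on the fast network is
\begin{equation}\tag{UFEC}
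\big\{u\in[0,\infty[^I:\ u^{\alpha^r}=u^{\beta^r}\text{ for all }r\in\Rf\big\}=\overline{\exp(\G^\perp)} .
\end{equation}
The inclusion $\supset$ always holds. By Lemma \ref{lem:Psi}(b) below, the UFEC says that each class $(c+\G)\cap[0,\infty[^I$ contains exactly one fast equilibrium, which is the condition of \cite{MPS}. It holds, for instance, for linear networks and for every single reaction whose two sides have no species in common.

A nonzero $\xi\in\G^\perp$ is \emph{elementary} if its support is minimal. Let $\Xi$ be the finite set of elementary vectors with $|\xi|_\infty=1$, and let $\xi_*>0$ be the smallest modulus of their nonzero entries. By Rockafellar's theorem \cite{Roc}, every nonzero $\ell\in\G^\perp$ is a sum $\sum_kt_k\xi^k$ of at most $I$ terms, where $t_k>0$, $\xi^k\in\Xi$, and $\xi^k_i\ell_i>0$ on $\supp\xi^k$. Hence, whenever $\ell_j\neq0$, there is $\xi\in\Xi$ with
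\begin{equation}\label{eq:conf}
j\in\supp\xi,\qquad\xi_i\ell_i>0\ \text{ and }\ |\ell_i|\ge\xi_*|\ell_j|/I\quad\text{for all }i\in\supp\xi .
\end{equation}
For $c\ge0$ we put $m_\xi(c)=\sum_{j\in\supp\xi}c_j$, so that $m_\xi(c)\ge|\xi\cdot c|$. For $c>0$ and $g=(g_j)\in(\R^d)^I$ we put
\[
N_c(g)^2=\min\Big\{\sum_j|g_j'|^2/c_j:\ g'-g\in\G^d\Big\},
\]
where $\G^d$ consists of the fields whose $d$ spatial components lie in $\G$. The next lemma is related to the boundedness of scaled projections \cite{Stw}. It does not use the UFEC.

\begin{lem}\label{lem:Psi}
\begin{enumerate}
\item[(a)] Let $c,c'\in\cM_x$, $0\le\vartheta\le\frac14$ and $\rho\ge0$. If some $y\in c'-c+\G$ satisfies $|y_j|\le\vartheta c_j+\rho$ for all $j$, then $|c'_j-c_j|\le C(\vartheta c_j+\rho)$ for all $j$. Here $C$ depends only on $\G$.
\item[(b)] For $c\ge0$ the set $\cM_x\cap(c+\G)$ consists of one point $\Psi(x,c)$, the minimizer of the tilted energy density in the class of $c$. With $\Pi$ the orthogonal projection onto $\G^\perp$,
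\[
|\Psi(x,c)-\Psi(x',c')|\le C|\Pi(c-c')|+C(1+|c|)|x-x'|,\qquad|\Psi(x,c)|\le C(1+|c|).
\]
If $L\ge2$ and $L^{-k}\le c_j\le L^k$ for all $j$, then $|\log\Psi_j(x,c)|\le C_k\log L$.
\item[(c)] $N_c(g)^2\le C\sum_{\xi\in\Xi}|\sum_j\xi_jg_j|^2/m_\xi(c)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By approximation we may assume $c,c'>0$, so that $\ell=\log(c'/c)\in\G^\perp$. If $\xi_*|\ell_j|/I\le4\vartheta$, then $|c_j'-c_j|\le C\vartheta c_j$. Otherwise take $\xi$ from \eqref{eq:conf}. On its support, $|c_i'-c_i|\ge(1-\mathrm e^{-4\vartheta})c_i\ge2\vartheta c_i$. Therefore
\[
\sum_i|\xi_i||c_i'-c_i|=\xi\cdot(c'-c)=\xi\cdot y\le\frac12\sum_i|\xi_i||c_i'-c_i|+I\rho,
\]
and $|c_j'-c_j|\le2I\rho/\xi_*$.

(b) For $c>0$ the minimizer is positive because $E_B'(0)=-\infty$, so it satisfies $\log u\in\G^\perp$. Part (a) with $\vartheta=0$ gives uniqueness and the Lipschitz bound in $\Pi c$. Existence and minimality then extend to $c\ge0$ by continuity. Comparing with $w^V(x)\in\cM_x$ gives the growth bound. Comparing with $\Psi(x,c)w^V(x')/w^V(x)\in\cM_{x'}$ gives the bound in $x$.

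For the last claim let $\ell=\log(\Psi/w^V)$. The growth bound gives $\ell_i\le C_k\log L$ for all $i$. If $\ell_j<0$, take $\xi$ from \eqref{eq:conf}. If $\xi$ has a positive entry $\xi_i$, then $|\ell_j|\le I\ell_i/\xi_*$. If it has none, then $\xi_*L^{-k}\le|\xi\cdot c|=|\xi\cdot\Psi|\le C\mathrm e^{-\xi_*|\ell_j|/I}$. In both cases $|\ell_j|\le C_k\log L$.

(c) It suffices to treat one spatial component. By duality, $N_c(g)^2$ is the supremum of $(\ell\cdot g)^2/\sum_jc_j\ell_j^2$ over nonzero $\ell\in\G^\perp$. Decompose $\ell$ as above and use $\sum_jc_j\ell_j^2\ge\xi_*^2t_k^2m_{\xi^k}(c)$ for each $k$.
\end{proof}

\section{EDP-convergence result}

\subsection{Main theorem}

The term $\chi_{\G^\perp}$ in \eqref{eq:Reff} has two effects. In the primal potential it makes velocities in $\G$ free of cost. In the slope it imposes $\log u\in\G^\perp$, which we extend to nonnegative $c$ by taking the closure. Thus the functional \eqref{eq:D} of $\cR^*_\eff$ is
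\begin{equation}\label{eq:D0}
\fD_0^V(c)=\inf_{(c,J,b)\in\CE_0}\iint\cD(c,J,b)\quad\text{if }c(t,x)\in\cM_x\text{ a.e.},\qquad\fD_0^V(c)=\infty\quad\text{otherwise}.
\end{equation}

\begin{thm}\label{thm:Gamma}
Assume the UFEC and \eqref{eq:p}, and let $V$ be a tilt.
\begin{enumerate}
\item Every bounded sequence $(c^\eps)$ with $\eps\to0$ and $\sup\fD^V_\eps(c^\eps)<\infty$ has a subsequence that converges strongly in $\rL^1(\Omega_T)$.
\item If $(c^\eps)$ is bounded and $c^\eps\rightharpoonup c$ in $\rL^1(\Omega_T)$, then $\liminf\fD^V_\eps(c^\eps)\ge\fD^V_0(c)$.
\item For every bounded trajectory $c$ there is a bounded family with $c^\eps\to c$ strongly in $\rL^1(\Omega_T)$ and $\fD_\eps^V(c^\eps)\to\fD^V_0(c)$.
\end{enumerate}
If $p\le1+2/d$, then all three statements hold with ``bounded'' referring to the energy alone. This covers all systems whose slow reactions are linear or absent.
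\end{thm}

\begin{thm}\label{thm:EDP}
Let \eqref{eq:p} hold. The systems $(Q,\cE,\cR^*_\eps)$ EDP-converge with tilting to $(Q,\cE,\cR^*_\eff)$ if and only if the UFEC holds.
\end{thm}

\begin{proof}
Sufficiency is Theorem \ref{thm:Gamma}, since $\cR^*_\eff$ does not depend on $V$. Necessity is Proposition \ref{prop:nec}.
\end{proof}

Theorem \ref{thm:Ste} is a special case. There the states have mass one, but $\fD_\eps^V$ is $1$-homogeneous, so the recovery sequence can be divided by its mass.

\subsection{Effective gradient flow equation}

The flow of $(Q,\cE^V,\cR^*_\eff)$ contains a Lagrange multiplier $\lambda(t,x)\in\G$:
\begin{equation}\label{eq:limit}
\dot c_j=\delta_j\dv(\nabla c_j+c_j\nabla V_j)+\sum_{r\in\Rs}\gamma_j^rM_r(w^V)(u^{\alpha^r}-u^{\beta^r})+\lambda_j,\qquad c(t,x)\in\cM_x .
\end{equation}
Applying $\Pi$ removes $\lambda$. Since $\Psi(x,c)$ depends only on $q=\Pi c$, this leaves a closed cross-diffusion system for the coarse-grained variable $q$. For $X_1+X_2\rightleftharpoons X_3$ with $w^V\equiv1$ it is the system $\partial_t(c_i+c_1c_2)=\Delta(\delta_ic_i+\delta_3c_1c_2)$, $i=1,2$, of \cite{BPR}. Our construction also gives a chain-rule inequality for the effective system. It is proved at the end of Section \ref{sec:proof} and does not use the UFEC.

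\begin{cor}\label{cor:chain}
Let $c$ be a bounded trajectory with $c(t,x)\in\cM_x$ a.e., and let $(c,J,b)\in\CE_0$ with $\iint\cD(c,J,b)<\infty$. Then, for almost all $t_1<t_2$,
\[
|\cE^V(c(t_2))-\cE^V(c(t_1))|\le\int_{t_1}^{t_2}\!\!\int_\Omega\cD(c,J,b)\dd x\dd t .
\]
\end{cor}

\section{Proof of $\Gamma$-convergence}\label{sec:proof}

We begin with two pointwise estimates for the slow fluxes. The first is a variant of an inequality used in \cite{Ste,HMS}. Let $A_r=\supp(\alpha^r+\beta^r)$.

\begin{lem}\label{lem:slow}
For $r\in\Rs$, $c\ge0$ and $b\in\R$ put $F_r(c,b)=\tC(1,b)+\sum_{j\in A_r}\tC(c_j,b)$. Then
\[
F_r(c,b)\le C\big(\tC(M_r(c),b)+1+|c|^p\big),\qquad\tC(M_r(c),b)\le C\big(|b|^{1/2}+F_r(c,b)\big).
\]
\end{lem}

\begin{proof}
We may assume $M=M_r(c)>0$ and $b\ne0$. Let $a=1$ or $a=c_j$ with $j\in A_r$, and let $\tau=\log_+(M/a)$. Then $\log(1+|b|/a)\le\log(1+|b|/M)+\tau$. For $s>0$, Young's inequality gives
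\[
2s|b|\tau\le\tC(M,b)+M\sC^*(2s\tau)\le\tC(M,b)+4M+4M^{1+s}a^{-s}.
\]
For small $s$ the last term is, by \eqref{eq:p}, a monomial with nonnegative exponents and degree at most $p$. With \eqref{eq:C} this proves the first estimate. The second follows from \eqref{eq:C} and the two inequalities
\[
\log\Big(1+\frac{|b|}M\Big)\le C+\log(1+|b|)+C\sum_{j\in A_r}\log_+\frac1{c_j},\qquad\log_+\frac1{c_j}\le\log\Big(1+\frac{|b|}{c_j}\Big)+\log_+\frac1{|b|}.\qedhere
\]
\end{proof}

Bounds on the energy and on $\iint\cD$ control $\sqrt{c_j}$ in $\rL^\infty(0,T;\rL^2)\cap\rL^2(0,T;\mathrm H^1)$. By the Gagliardo--Nirenberg inequality, they therefore control $c$ in $\rL^{1+2/d}(\Omega_T)$. So the last assertion of Theorem \ref{thm:Gamma} follows from the others. In Part 3, the constant sequence serves whenever $\fD_0^V(c)=\infty$.

\subsection{Compactness}

Let $(c^\eps)$ be bounded with $\fD^V_\eps(c^\eps)\le C$. Choose fluxes $(J^\eps,b^\eps)$ that attain \eqref{eq:Deps} up to $\eps$. By H\"older's inequality, $J^\eps$ and $\nabla c^\eps$ are bounded in $\rL^{2p/(p+1)}(\Omega_T)$. By Lemma \ref{lem:slow}, the slow fluxes $b_r^\eps$ are uniformly integrable.

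Consequently $\Pi c^\eps$ is bounded in $\rL^1(0,T;\mathrm W^{1,1}(\Omega))$. By \eqref{eq:CE}, its time derivative is bounded in $\rL^1(0,T;\mathrm H^s(\Omega)^*)$ for $s>1+d/2$. The Aubin--Lions--Simon lemma \cite[Cor.~4]{Sim} gives a subsequence along which $\Pi c^\eps$ converges in $\rL^1(\Omega_T)$. By Lemma \ref{lem:Psi}(b), $\Psi(\cdot,c^\eps)$ then converges in $\rL^1$ to some $c$ with $c(t,x)\in\cM_x$ a.e.

By the UFEC, the continuous function $|c'-\Psi(x,c')|$ vanishes wherever $\sum_{r\in\Rf}\cS_r(c')$ does. By compactness, for all $s,K>0$ there is $C_{s,K}$ with
\[
|c'-\Psi(x,c')|\le s+C_{s,K}\sum_{r\in\Rf}\cS_r(c')\qquad\text{for }x\in\overline\Omega,\ |c'|\le K.
\]
Since $\iint\cS_r(c^\eps)\le C\eps$ for $r\in\Rf$ and $c^\eps$ is bounded in $\rL^p$, we obtain $c^\eps-\Psi(\cdot,c^\eps)\to0$ in $\rL^1$. This proves Part 1.

\subsection{Liminf-estimate}

We may pass to a subsequence along which $\fD^V_\eps(c^\eps)$ converges to a finite lower limit. By the previous subsection we may also assume that $c^\eps\to c$ in $\rL^1$ and a.e., with $c(t,x)\in\cM_x$. Moreover, $J^\eps\rightharpoonup J$ and $b_r^\eps\rightharpoonup b_r$ in $\rL^1$ for $r\in\Rs$, and $\nabla\sqrt{u^\eps}\rightharpoonup\nabla\sqrt u$ in $\rL^2$. Then $(c,J,b)\in\CE_0$.

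The density $\cD$ is nonnegative, lower semicontinuous, and convex in $(J,b,\nabla\sqrt u)$. For such integrands, Ioffe's theorem \cite{Iof} gives lower semicontinuity under strong convergence of $c$ and weak convergence of the remaining arguments. Dropping the fast terms in \eqref{eq:Deps}, we get $\liminf\fD_\eps^V(c^\eps)\ge\iint\cD(c,J,b)\ge\fD_0^V(c)$. This proves Part 2.

\subsection{Construction of the recovery sequence}

We say that $J$ has \emph{bounded divergence} if $|\iint J_j\cdot\nabla\phi|\le C\|\phi\|_{\rL^1}$ for all $j$ and all $\phi\in\mathrm C^1_c(]0,T[\times\overline\Omega)$. This includes the no-flux condition. The heart of the paper is the following density result, which holds for every network.

\begin{prop}\label{prop:dense}
Let $(c,J,b)$ be as in Corollary \ref{cor:chain}. Then there are $(\hat c^n,\hat J^n,\hat b^n)\in\CE_0$ with the following properties.
\begin{enumerate}
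\item Each $\hat c^n$ is Lipschitz, bounded away from zero, and satisfies $\hat c^n(t,x)\in\cM_x$. Each $\hat b^n$ is bounded, and each $\hat J^n$ has bounded divergence.
\item $\hat c^n\to c$ in $\rL^p(\Omega_T)$, and the energies are bounded in terms of those of $c$.
\item $\cD(\hat c^n,\hat J^n,\hat b^n)\to\cD(c,J,b)$ in $\rL^1(\Omega_T)$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:Gamma}, Part 3]
Let $\fD_0^V(c)<\infty$, and apply the proposition with almost optimal fluxes. For fixed $n$, the function $\partial_t\hat c^n+\dv\hat J^n-\sum_{r\in\Rs}\gamma^r\hat b^n_r$ is bounded and has values in $\G$. It therefore equals $\sum_{r\in\Rf}\gamma^rb_r$ with bounded $b_r$. The fast slopes vanish on $\cM_x$, and $\tC(M_r(\hat c^n)/\eps,b_r)\le C_n\eps$ by \eqref{eq:C}. Hence
\[
\limsup_{\eps\to0}\fD^V_\eps(\hat c^n)\le\iint\cD(\hat c^n,\hat J^n,\hat b^n).
\]
A diagonal argument and Part 2 conclude the proof.
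\end{proof}

The rest of this section proves Proposition \ref{prop:dense}. The parameter $L$ is large, $\eta=1/L$, and constants $C$ never depend on $L$.

\subsubsection{Smoothing}

Let $U_s(x)=\Omega\cap B(x,s)$ for $x\in\Omega$ and $s\le8\diam\Omega$. We use the following standard properties of a bounded connected Lipschitz domain:
\begin{itemize}
\item $|U_s(x)|\ge s^d/C$, and $\inf_a\int_{U_s(x)}|\phi-a|\le Cs\int_{U_{Cs}(x)}|\nabla\phi|$;
\item any two points $x,y$ are joined in $\Omega$ by a path of length at most $C|x-y|$;
\item the $s'$-neighbourhood of $\partial\Omega$ meets $U_s(x)$ in a volume of at most $Cs's^{d-1}$.
\end{itemize}
We also use a consequence of the Hahn--Banach theorem. Let $g\ge0$ be integrable, and let $F$ be a linear functional on test functions. Then
\begin{equation}\label{eq:HB}
|F(\phi)|\le\iint g|\nabla\phi|\ \ \text{for all }\phi\quad\Longrightarrow\quad F(\phi)=\iint H\cdot\nabla\phi\ \ \text{for some $H$ with }|H|\le g .
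\end{equation}
Finally, let $G_L(z)=L^d(1+L|z|)^{-d-3}$.

\begin{lem}\label{lem:kernel}
There are symmetric nonnegative kernels $k^\circ,k,k^\partial$ on $\Omega\times\Omega$, with integral operators $S^\circ,S,S^\partial$, such that $S^\circ1=S1=1$ and the following holds.
\begin{enumerate}
\item[(a)] $k^\circ(x,y)=0$ for $|x-y|\ge2\eta$, and $k^\circ+\eta|\nabla_xk^\circ|\le CL^d$. For bounded $f$ there is a field $H$ with $\iint(f-S^\circ f)\phi=\iint H\cdot\nabla\phi$ and $|H(t,x)|\le C\eta\,\|f(t)\|_{\rL^\infty(U_{C\eta}(x))}$.
\item[(b)] $G_L(x-y)/C\le k(x,y)\le CG_L(x-y)$ and $|\nabla_xk|\le CLk$.
\item[(c)] $|\nabla S\phi-S\nabla\phi|\le S^\partial|\nabla\phi|$. Moreover, $k^\partial\le Ck$, and $S^\partial1\to0$ pointwise as $L\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\varphi_s$ be a standard mollifier that is positive exactly on $B(0,s)$, and put
\[
\pi_s(x,z)=\frac{\varphi_s(x-z)}{\int_\Omega\varphi_s(x-z')\dd z'},\qquad k_s(x,y)=\int_\Omega\frac{\pi_s(x,z)\pi_s(y,z)}{\int_\Omega\pi_s(x',z)\dd x'}\dd z .
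\]
Both denominators are bounded above and below. The kernel $k_s$ is symmetric, has integral one in each variable, and vanishes for $|x-y|\ge2s$. It satisfies $k_s+s|\nabla_xk_s|\le Cs^{-d}$, and $k_s\ge s^{-d}/C$ for $|x-y|\le s/4$. If $\dist(x,\partial\Omega)>4s$, then $k_s(x,y)=(\varphi_s*\varphi_s)(x-y)$.

Let $k^\circ=k_\eta$. Poincar\'e's inequality gives $\int_{U_\eta(z)}|\phi-S^\circ\phi|\le C\eta\int_{U_{C\eta}(z)}|\nabla\phi|$. We multiply by $\|f(t)\|_{\rL^\infty(U_\eta(z))}$, integrate in $z$ and $t$, and apply \eqref{eq:HB}. This proves (a).

Let $s_n=2^n\eta$, and choose $N$ with $4\diam\Omega<s_N\le8\diam\Omega$. Put $k=\sum_{n=0}^N\omega_nk_{s_n}$, where the weights $\omega_n$ are proportional to $2^{-3n}$ and have sum one. Summing the bounds for $k_s$ gives (b).

The operator with kernel $k_s$ commutes with $\nabla$ at points $x$ with $\dist(x,\partial\Omega)>4s$. At the other points, Poincar\'e's inequality bounds the commutator by $Cs^{-d}\int_{U_{Cs}(x)}|\nabla\phi|$. So (c) holds with
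\[
k^\partial(x,y)=C\sum_n\omega_ns_n^{-d}\,\mathbf 1_{\{|x-y|+\dist(x,\partial\Omega)+\dist(y,\partial\Omega)<Cs_n\}}.\qedhere
\]
\end{proof}

We extend $c$ evenly and $J,b$ oddly to $2T$-periodic functions of time. The continuity equation persists, because $t\mapsto\int_\Omega\phi\cdot c(t)\dd x$ is absolutely continuous for $\phi\in\mathrm C^1(\overline\Omega;\G^\perp)$. Let $\sT$ be convolution in time with $\frac12L^2\mathrm e^{-L^2|t|}$, and let $\av f=\sT Sf$. Then $\av f\to f$ in $\rL^q(\Omega_T)$ for $f\in\rL^q$ and $1\le q<\infty$. For $f\ge0$ we have
\begin{equation}\label{eq:harnack}
|\partial_t\av f|\le L^2\av f,\qquad|\nabla\av f|\le CL\av f .
\end{equation}
So $\av f$ changes by a factor of at most $\exp(CL^2|t-t'|+CL|x-x'|)$ between two points. We define
\[
\bar c_j=\av{c_j}+L^{-3},\qquad\bar b_r=\av{b_r},\qquad\bar J_j=\av{J_j}+J_j' .
\]
Here $J'_j$ represents the functional $\phi\mapsto\iint\sT J_j\cdot(\nabla S\phi-S\nabla\phi)$ as in \eqref{eq:HB}, with $|J_j'|\le S^\partial\sT|J_j|$. Then $(\bar c,\bar J,\bar b)\in\CE_0$. The flux $\bar J$ has bounded divergence, since $\iint\bar J_j\cdot\nabla\phi=\iint\sT J_j\cdot\nabla S\phi$. By Lemma \ref{lem:kernel}(c),
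\begin{equation}\label{eq:dom}
|\bar J_j|\le C\av{|J_j|},\qquad|\nabla\bar c_j|\le C\av{|\nabla c_j|},\qquad\bar J\to J\ \text{ and }\ \nabla\bar c\to\nabla c\ \text{ in }\rL^1 .
\end{equation}

\subsubsection{The defect and the choice of scales}

Let $\vartheta>0$ be a small tolerance, to be fixed in Lemma \ref{lem:close}, and let $d_\vartheta(a,a')=|a-a'|\mathbf 1_{\{|a-a'|>\vartheta(a+a')\}}$. The defect records all variations that are not small at scale $\eta$:
\begin{align*}
\rho(t,x)={}&L^{-3}+\sum_j\int_\Omega G_L(x-y)\,d_\vartheta\big(c_j(t,x),c_j(t,y)\big)\dd y\\
&+\frac1L\sum_j|J_j|\mathbf 1_{\{|J_j|>\vartheta Lc_j\}}+\frac1{L^2}\sum_{r\in\Rs}\sum_{j\in A_r}|b_r|\mathbf 1_{\{|b_r|>\vartheta L^2c_j\}},\qquad\quad\Lambda=\av\rho .
\end{align*}
From the definitions we obtain
\begin{equation}\label{eq:size}
|\bar J_j|+|\nabla\bar c_j|\le CL(\bar c_j+\Lambda),\qquad|\bar b_r|\le L^2(\bar c_j+\Lambda)\quad\text{for }j\in A_r .
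\end{equation}
Moreover, $L^{-3}\le\bar c_j\le CL^d$ and $|\bar b_r|\le CL^{d+2}$.

\begin{lem}\label{lem:scales}
$\liminf_{L\to\infty}L^2\log L\iint\Lambda=0$.
\end{lem}

\begin{proof}
We have $\iint\Lambda=\iint\rho$ and $\int_2^\infty\frac{\mathrm dL}{L\log L}=\infty$. So it suffices to show that $\int_1^\infty L\iint\rho\dd L<\infty$. The first term of $\rho$ is harmless. The third contributes at most $\sum_j\iint|J_j|^2/(\vartheta c_j)$. The fourth contributes $\frac12\sum_{r,j}\iint|b_r|\log_+(|b_r|/(\vartheta c_j))$, which is finite by Lemma \ref{lem:slow}.

For the second term we note that $\int_0^\infty LG_L(z)\dd L=C|z|^{-d-2}$, and we adapt a maximal function argument of Nguyen \cite{Ngu}. For a.e.\ $t$, extend $\sqrt{c_j(t)}$ to a nonnegative $g\in\mathrm H^1(\R^d)$ of comparable norm. For a unit vector $e$ let $g_e^*(x)=\sup_{s>0}\frac1s\int_0^s|\partial_eg(x+s'e)|\dd s'$. By symmetry we need only consider pairs $y=x+se$ with $g(y)\le g(x)$. For these, $d_\vartheta\le g(x)^2$, and $d_\vartheta\neq0$ forces
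\[
\tfrac\vartheta2g(x)\le g(x)-g(y)\le s\,g_e^*(x).
\]
Integrating $g(x)^2s^{-3}$ over such $s$ gives at most $2g_e^*(x)^2/\vartheta^2$. Hence
\[
\int_\Omega\int_\Omega\frac{d_\vartheta(c_j(x),c_j(y))}{|x-y|^{d+2}}\dd y\dd x\le\frac4{\vartheta^2}\int_{\mathbb S^{d-1}}\|g^*_e\|_{\rL^2}^2\dd e\le\frac C{\vartheta^2}\|\nabla g\|_{\rL^2}^2,
\]
by the one-dimensional maximal inequality. The right-hand side is integrable in time.
\end{proof}

The next lemma says that returning to the slow manifold can deplete only those species whose concentration is at most of the size of the defect.

\begin{lem}\label{lem:close}
There are $\vartheta\in\,]0,\frac14]$ and $K\ge1$ such that the following holds for large $L$ and every $(t,x)\in\Omega_T$. If $\tilde c\in\R^I$ satisfies $|\tilde c_i-\bar c_i|\le\vartheta\bar c_i$ for all $i$, then
\begin{equation}\label{eq:close}
\Psi_j(x,\tilde c)\ge\tfrac12\bar c_j\qquad\text{for all $j$ with }\bar c_j\ge K\Lambda .
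\end{equation}
\end{lem}

\begin{proof}
In this proof the constants do not depend on $\vartheta$. We take $\vartheta$ small enough to absorb terms and to apply Lemma \ref{lem:Psi}(a) with tolerance $C\vartheta$. Fix $x$, and let $c^\circ(t)=\Psi(x,Sc(t,x))$.

\emph{Space.} For a.e.\ $t$ there is $y\in U_\eta(x)$ with $c(t,y)\in\cM_y$ and $\rho(t,y)\le C\,S\rho(t,x)$. Since $k(x,\cdot)\le CG_L(y-\cdot)$, we have
\[
|Sc_j(t,x)-c_j(t,y)|\le\vartheta\big(Sc_j(t,x)+c_j(t,y)\big)+C\rho(t,y).
\]
The vector $c^*=c(t,y)w^V(x)/w^V(y)$ belongs to $\cM_x$. Its components differ from those of $c(t,y)$ by a relative error $O(\eta)\le\vartheta$. Thus $|Sc_j-c^*_j|\le C(\vartheta c_j^*+S\rho)$. By Lemma \ref{lem:Psi}(a), the same bound holds for $|c_j^\circ-c_j^*|$. It follows that
\begin{equation}\label{eq:space}
|Sc_j-c_j^\circ|\le C(\vartheta c^\circ_j+S\rho).
\end{equation}

\emph{Time.} Testing the continuity equation with $k(x,\cdot)$ gives $\partial_t\Pi Sc=\Pi F$, where
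\[
F_j=\int_\Omega\nabla_yk(x,y)\cdot J_j(t,y)\dd y+\sum_{r\in\Rs}\gamma_j^r\,Sb_r .
\]
By the definition of $\rho$ and by \eqref{eq:space}, $|F_j|\le CL^2(\vartheta Sc_j+S\rho)\le CL^2(\vartheta c_j^\circ+S\rho)$. By Lemma \ref{lem:Psi}(b), $c^\circ$ is absolutely continuous. We apply Lemma \ref{lem:Psi}(a) to its increments at Lebesgue points of $F$ and obtain
\[
|\dot c^\circ_j|\le CL^2(\vartheta c_j^\circ+S\rho)\qquad\text{for a.e.\ }t.
\]
The exponential kernel satisfies $\sT(|f-f(t)|)(t)\le L^{-2}\sT|\dot f|(t)$. Hence $X_j=\sT(|c_j^\circ-c_j^\circ(t)|)(t)$ obeys $X_j\le C\vartheta(c_j^\circ(t)+X_j)+C\Lambda$. We absorb $X_j$ and apply $\sT$ to \eqref{eq:space}. Since $L^{-3}\le\Lambda$, this yields
\[
|\bar c_j-c_j^\circ|\le C(\vartheta c_j^\circ+\Lambda).
\]

The same bound then holds for $|\tilde c_j-c_j^\circ|$ and, by Lemma \ref{lem:Psi}(a), for $|\Psi_j(x,\tilde c)-c_j^\circ|$. Therefore $|\Psi_j(x,\tilde c)-\bar c_j|\le C_1(\vartheta\bar c_j+\Lambda)$ with some $C_1\geq1$. Take $\vartheta\le1/(4C_1)$ and $K=4C_1$.
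\end{proof}

\subsubsection{Restoring the mobility}

By Lemma \ref{lem:Psi}(c), the cost of a flux is governed by the finitely many mobilities $m_\xi$. The lower bound $m_\xi(\Psi(x,\tilde c))\ge|\xi\cdot\tilde c|$ holds whatever the shape of the slow manifold. So we perturb $\bar c$ in such a way that $|\xi\cdot\tilde c|$ is rarely small. Let $\mu_j=\min\{\bar c_j,\Lambda\}$.

\begin{lem}\label{lem:pattern}
For large $L$ there are a Lipschitz function $\tilde c$, a field $H$ with bounded divergence, and a function $E\ge0$ with $\iint E\le CL^2\log L\iint\Lambda$, such that the following holds with $\hat c=\Psi(\cdot,\tilde c)$.
\begin{enumerate}
\item[(a)] $(\tilde c,\bar J+H,\bar b)\in\CE_0$ and $|\tilde c_j-\bar c_j|\le\vartheta\mu_j$.
\item[(b)] Both $g_j=H_j$ and $g_j=\nabla(\tilde c_j-\bar c_j)$ satisfy $|g_j|\le CL\Lambda$ and $\iint|g_j|^2/\bar c_j\le CL^2\iint\Lambda$.
\item[(c)] At a.e.\ point, every $g$ with $|g_j|\le C_2L(\bar c_j+\Lambda)$ for all $j$ satisfies
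\[
N_{\hat c}(g)^2\le C\sum_j|g_j|^2/\bar c_j+C_2^2E .
\]
\end{enumerate}
\end{lem}

\begin{proof}
We use three small constants $a,\nu,\sigma$, chosen in this order. In Steps 1--3, $C$ does not depend on them.

\emph{Step 1: The pattern.} Introduce the coordinates $\zeta=(\zeta_0,\dots,\zeta_d)=(L^2t,Lx)/\sigma$, and let $D(\zeta)=\min_i\dist(\zeta_i,\mathbb Z)$. Tile $\R^{1+d}$ by blocks $P$, each made of two unit lattice cubes that are adjacent in the direction $\zeta_1$. In each block whose interior meets $\Omega_T$, pick a point of $\Omega_T$, and denote values at this point by a superscript $P$. By \eqref{eq:harnack}, for small $\sigma$ the functions $\bar c_j,\Lambda,\mu_j$ vary by a factor of at most $2$ on $P\cap\Omega_T$. They vary by a factor of at most $C$ over spatial distances of order $\eta$.

Fix $\tau\in[1,2]^I$ such that $\sum_{j\in A}\xi_j\tau_j\ne0$ for all $\xi\in\Xi$ and all nonempty $A\subset\supp\xi$. This only excludes finitely many hyperplanes. With numbers $a_j^P\in[a,2a]$ to be chosen in Step 2, define
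\[
h_j=(-1)^{\lfloor\zeta_1\rfloor}\,\tau_j\min\{\Lambda^PD(\zeta),\ a^P_j\mu_j^P\}\quad\text{on }P,\qquad\quad\tilde c=\bar c+h-S^\circ h .
\]
The function $h$ vanishes on the faces of all cubes, so it is Lipschitz. We have $|h_j|+|S^\circ h_j|\le Ca\mu_j$. We fix $a\le\frac12$ such that $|\tilde c_j-\bar c_j|\le\vartheta\mu_j$. Then \eqref{eq:close} applies.

At each fixed time, both $h_j$ and $\partial_{\zeta_0}h_j$ have mean zero on each spatial block. They are bounded by $C\mu_j$ and $C\Lambda$, respectively. On a spatial block contained in $\Omega$, the kernel $k^\circ(x,\cdot)$ oscillates by at most $C\sigma L^d$. The remaining blocks meet $U_{2\eta}(x)$ in a volume of at most $C\sigma\eta^d$. Together with $|\nabla S^\circ h_j|\le CL\mu_j$ and \eqref{eq:harnack}, this gives
\begin{equation}\label{eq:rem}
|S^\circ h_j|\le C\sigma\mu_j,\qquad|\nabla_\zeta S^\circ h_j|\le C\sigma\Lambda,\qquad|\nabla_\zeta\bar c_j|\le C\sigma\bar c_j .
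\end{equation}

\emph{Step 2: The plateaus.} Call $\xi\in\Xi$ \emph{critical} for $P$ if $m_\xi(\bar c^P)\le4IK\Lambda^P$. If $\xi$ is not critical, let $j\in\supp\xi$ maximize $\bar c_j^P$. Then $\bar c_j\ge K\Lambda$ on $P\cap\Omega_T$, and \eqref{eq:close} gives
\begin{equation}\label{eq:noncrit}
m_\xi(\hat c)\ge m_\xi(\bar c)/(8I)\qquad\text{on }P\cap\Omega_T.
\end{equation}
If $\xi$ is critical, then the same choice of $j$ gives $\mu_j^P\ge m_\xi(\bar c^P)/C$. So, for either sign, the vectors $(a_j^P)_j\in[a,2a]^I$ that violate
\begin{equation}\label{eq:avoid}
\Big|\xi\cdot\bar c^P\pm\sum_j\xi_j\tau_ja_j^P\mu_j^P\Big|\ge\nu\,m_\xi(\bar c^P)
\end{equation}
form a slab of relative volume at most $C\nu/a$. We fix $\nu\le1/(2I)$ so small that these slabs never cover $[a,2a]^I$. We then choose $(a_j^P)_j$ such that \eqref{eq:avoid} holds for all critical $\xi$ and both signs.

For critical $\xi$, define the layer
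\[
P_\xi=\big\{\zeta\in P\cap\Omega_T:\ \Lambda^PD(\zeta)<\max\nolimits_{j\in\supp\xi}a_j^P\mu_j^P\big\}.
\]
Outside the layer, \eqref{eq:rem} shows that $\xi\cdot\tilde c$ differs from one of the two expressions in \eqref{eq:avoid} by at most $C\sigma m_\xi(\bar c^P)$. For small $\sigma$ we conclude that $m_\xi(\hat c)\ge|\xi\cdot\tilde c|\ge\frac\nu4m_\xi(\bar c)$ there. In view of \eqref{eq:noncrit}, the bad set
\[
B_\xi=\big\{m_\xi(\hat c)<\tfrac\nu4m_\xi(\bar c)\big\}
\]
is contained in the union of the layers $P_\xi$ over the blocks for which $\xi$ is critical. In particular, $m_\xi(\bar c)\le C\Lambda$ on $B_\xi$.

\emph{Step 3: The layers.} Split $P_\xi$ into at most $C$ pieces with the following properties. On each piece the sign $(-1)^{\lfloor\zeta_1\rfloor}$ is constant, $D$ is the distance to one fixed hyperplane $\{\zeta_i=\text{const}\}$, and the nonempty set $\{j\in\supp\xi:\Lambda^PD<a_j^P\mu_j^P\}$ is constant.

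On such a piece, $\xi\cdot h$ is an affine function of $\zeta_i$. By the choice of $\tau$, its slope has modulus at least $\Lambda^P/C$. Since $\xi$ is critical, \eqref{eq:rem} shows that $\xi\cdot(\bar c-S^\circ h)$ has Lipschitz constant at most $C\sigma\Lambda^P$ on $P\cap\Omega_T$. We now fix $\sigma$ small. Then two points of a piece that differ only in the $i$-th coordinate satisfy
\[
|\xi\cdot\tilde c(\zeta)-\xi\cdot\tilde c(\zeta')|\ge\Lambda^P|\zeta_i-\zeta_i'|/C .
\]
By Fubini's theorem, $|P_\xi\cap\{m_\xi(\hat c)\le s\}|\le Cs|P|/\Lambda^P$ for every $s>0$. By Lemma \ref{lem:Psi}(b), $L^{-C}\le m_\xi(\hat c)\le L^C$. Summing over the $O(\log L)$ dyadic values of $s$ in this range, we get
\begin{equation}\label{eq:layer}
\int_{P_\xi}\frac{\Lambda^2}{m_\xi(\hat c)}\dd x\dd t\le C\log L\ \Lambda^P|P| .
\end{equation}

\emph{Step 4: Conclusion.} From now on $C$ may depend on $a,\nu,\sigma$. By \eqref{eq:harnack} and the lower bound for $|U_s(x)|$, we have $\sum_P\Lambda^P|P|\le C\iint\Lambda$.

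For (c) we use Lemma \ref{lem:Psi}(c). Outside $B_\xi$, the Cauchy--Schwarz inequality bounds the term of $\xi$ by $C\sum_j|g_j|^2/\bar c_j$. On $B_\xi$ we have $|\sum_j\xi_jg_j|\le CC_2L\Lambda$. So (c) holds with
\[
E=CL^2\sum_{\xi\in\Xi}\mathbf 1_{B_\xi}\frac{\Lambda^2}{m_\xi(\hat c)},
\]
and \eqref{eq:layer} gives the bound on $\iint E$.

Let $H_j$ be the field from Lemma \ref{lem:kernel}(a) for $f=\partial_th_j$. It has bounded divergence, and (a) holds. We have $|\partial_th_j|\le CL^2\Lambda$, and $\partial_th_j=0$ on $P$ unless $\dist(\zeta_0,\mathbb Z)\le\mu_j^P/\Lambda^P$. Thus $|H_j|\le CL\Lambda$, and $H_j$ is supported in a fraction at most $C\mu_j^P/\Lambda^P$ of each block. The same is true of $\nabla h_j$. Therefore
\[
\int_{P\cap\Omega_T}\frac{|H_j|^2+|\nabla h_j|^2}{\bar c_j}\le CL^2(\Lambda^P)^2\,\frac{\mu_j^P}{\Lambda^P\,\bar c_j^P}\,|P|\le CL^2\Lambda^P|P| .
\]
Finally, $|\nabla S^\circ h_j|\le CL\mu_j$ and $\mu_j^2\le\bar c_j\Lambda$. This proves (b).
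\end{proof}

\subsubsection{Passage to the limit}

\begin{proof}[Proof of Proposition \ref{prop:dense}]
By Lemma \ref{lem:scales} we can let $L\to\infty$ along a sequence with $L^2\log L\iint\Lambda\to0$. We pass to subsequences freely.

\emph{Concentrations.} By Lemma \ref{lem:Psi}(b), $\hat c=\Psi(\cdot,\tilde c)$ is Lipschitz and bounded away from zero. It satisfies $|\hat c-c|\le C|\tilde c-c|$ and $|\hat c|\le C(1+|\bar c|)$. Since $\bar c\to c$ in $\rL^p$ and $\tilde c-\bar c\to0$ in $\rL^1$, we get $\hat c\to c$ in $\rL^p$ and a.e. Jensen's inequality bounds the energy of $\bar c$, and hence that of $\hat c$.

\emph{A claim.} Let $g=g^L$ satisfy $|g_j|\le CL(\bar c_j+\Lambda)$ and $g_j/\sqrt{\bar c_j}\to f_j$ in $\rL^2$, where $f_j=0$ a.e.\ on $\{c_j=0\}$. We claim that there are fields $\hat g$ with $\hat g-g\in\G^d$ and $\hat g_j/\sqrt{\hat c_j}\to f_j$ in $\rL^2$.

Indeed, let $g^\flat_j=g_j\mathbf 1_{\{2\hat c_j\ge\bar c_j\}}$. We have $\hat c_j/\bar c_j\to1$ a.e.\ on $\{c_j>0\}$. So dominated convergence gives $g_j^\flat/\sqrt{\hat c_j}\to f_j$ and $(g_j-g_j^\flat)/\sqrt{\bar c_j}\to0$ in $\rL^2$. By Lemma \ref{lem:pattern}(c), $N_{\hat c}(g-g^\flat)\to0$ in $\rL^2$. We obtain $\hat g$ by adding to $g^\flat$ the minimizer in the definition of $N_{\hat c}(g-g^\flat)$.

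\emph{Diffusion fluxes.} By \eqref{eq:dom} and the Cauchy--Schwarz inequality, $|\bar J_j|^2/\bar c_j\le C\av{|J_j|^2/c_j}$. This majorant converges in $\rL^1$ to a function that vanishes on $\{c_j=0\}$. Hence $\bar J_j/\sqrt{\bar c_j}\to J_j/\sqrt{c_j}$ in $\rL^2$. By \eqref{eq:size} and Lemma \ref{lem:pattern}(b), the claim applies to $g=\bar J+H$. It gives $\hat J$ with $\hat J_j/\sqrt{\hat c_j}\to J_j/\sqrt{c_j}$ in $\rL^2$.

For fixed $L$, the function $\hat c$ is bounded above and below. We may therefore replace $\hat J-\bar J-H$ by an $\rL^2$-close element of $\mathrm C^\infty_c(\Omega_T;\G^d)$. Then $\hat J$ has bounded divergence. Moreover, $(\hat c,\hat J,\bar b)\in\CE_0$, because $\hat c-\tilde c\in\G$.

\emph{Fisher information.} In the same way, the claim applies to $g=\nabla\tilde c$ with $f_j=2\nabla\sqrt{c_j}$. Let $\hat g$ be the resulting field, and put
\[
\hat u=\hat c/w^V,\qquad\hat\Phi_j=\sqrt{\hat c_j}\,\nabla\log\hat u_j=2\sqrt{w_j^V}\,\nabla\sqrt{\hat u_j}.
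\]
We have $\hat c_j\nabla\log\hat u_j=\nabla\hat c_j+\hat c_j\nabla V_j$. The spatial components of $\nabla\log\hat u$ lie in $\G^\perp$, while $\nabla\hat c-\hat g\in\G^d$. Hence
\[
\sum_j|\hat\Phi_j|^2=\sum_j\hat\Phi_j\cdot\big(\hat g_j/\sqrt{\hat c_j}+\sqrt{\hat c_j}\,\nabla V_j\big).
\]
The bracket converges in $\rL^2$ to $\Phi_j=2\sqrt{w^V_j}\,\nabla\sqrt{u_j}$. Thus $\limsup\|\hat\Phi\|_{\rL^2}\le\|\Phi\|_{\rL^2}$. Since $\sqrt{\hat u}\to\sqrt u$ in $\rL^2$, it follows that $\hat\Phi\to\Phi$ weakly, and then strongly, in $\rL^2$.

\emph{Slow reactions.} By \eqref{eq:p}, $\cS_r(\hat c)\to\cS_r(c)$ in $\rL^1$. Let $j\in A_r$. Where $2\hat c_j\ge\bar c_j$, estimate \eqref{eq:C} and Jensen's inequality give $\tC(\hat c_j,\bar b_r)\le C\av{\tC(c_j,b_r)}$. Elsewhere $\bar c_j<K\Lambda$ by \eqref{eq:close}, so $|\bar b_r|\le CL^2\Lambda$ by \eqref{eq:size}. Since also $|\bar b_r|/\hat c_j\le L^C$, we have $\tC(\hat c_j,\bar b_r)\le CL^2\Lambda\log L$ there. Lemma \ref{lem:slow} now yields
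\[
\tC(M_r(\hat c),\bar b_r)\le C\big(|\bar b_r|^{1/2}+\av{F_r(c,b_r)}+L^2\Lambda\log L\big).
\]
The right-hand side converges in $\rL^1$, because $F_r(c,b_r)$ is integrable by the same lemma. Its limit vanishes on $\{M_r(c)=0\}$, since $b_r=0$ there. On $\{M_r(c)>0\}$ the left-hand side converges a.e.\ to $\tC(M_r(c),b_r)$. Dominated convergence gives convergence in $\rL^1$, and the proof is complete with $\hat b=\bar b$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:chain}]
For the approximations of Proposition \ref{prop:dense}, $\log\hat u$ is Lipschitz and has values in $\G^\perp$. Using it as a test function gives
\[
\frac{\mathrm d}{\mathrm dt}\cE^V(\hat c)=\int_\Omega\sum_j\hat J_j\cdot\nabla\log\hat u_j+\sum_{r\in\Rs}\hat b_r\,\gamma^r\cdot\log\hat u\dd x .
\]
By Young's inequality, the modulus of the integrand is at most $\cD(\hat c,\hat J,\hat b)$. We integrate in time and pass to the limit. Along a subsequence the energies converge for a.e.\ $t$, since $\hat c\to c$ in $\rL^p$.
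\end{proof}

\section{Remarks on the hypotheses}\label{sec:remarks}

\subsection{The condition on the fast reactions}

The UFEC fails, for example, for the autocatalytic reaction $X_1+X_2\rightleftharpoons2X_2$. When it fails, the theorem cannot be saved by enlarging the slow manifold either.

\begin{prop}\label{prop:nec}
Suppose that the UFEC fails. Then the liminf-estimate is false. Suppose in addition that $V=0$, that $\Rs=\emptyset$, and that $p$ exceeds all $|\alpha^r|_1$ and $|\beta^r|_1$. If $\cM_x$ is replaced in \eqref{eq:D0} by the set of all fast equilibria, then the limsup-estimate is false.
\end{prop}

\begin{proof}
Let $u^*\notin\overline{\exp(\G^\perp)}$ satisfy all fast equilibrium relations, and let $c^*=w^Vu^*$. The stationary trajectory $c^*$ has $\sup_\eps\fD^V_\eps(c^*)<\infty=\fD_0^V(c^*)$.

For the second claim let $c=c^*$ for $t<T/2$ and $c=\Psi(\cdot,c^*)$ for $t>T/2$. The modified functional vanishes at $c$. Let $c^\eps\to c$ be a bounded family. We apply Corollary \ref{cor:chain} for fixed $\eps$, with all reactions declared slow. This gives $\fD^V_\eps(c^\eps)\ge\cE(c^\eps(t_1))-\cE(c^\eps(t_2))$ for almost all $t_1<t_2$. Hence $\liminf\fD_\eps^V(c^\eps)\ge\cE(c^*)-\cE(\Psi(\cdot,c^*))$, which is positive by Lemma \ref{lem:Psi}(b) and strict convexity.
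\end{proof}

\subsection{The order of the slow reactions}

Above the exponent $1+2/d$, an energy bound alone is not sufficient. The obstruction is already present without fast reactions, when $\fD_\eps^V=\fD_0^V$.

\begin{prop}\label{prop:sharp}
Let $n>1+2/d$, and consider the single slow reaction $nX_1\rightleftharpoons nX_2$ with $V=0$ and all coefficients equal to one. There are trajectories $c^N\to c$ in $\rL^1(\Omega_T)$ with uniformly bounded energies such that $\sup_N\fD_0^V(c^N)<\infty=\fD_0^V(c)$.
\end{prop}

\begin{proof}
Fix a ball in $\Omega$, say $B(0,\varrho_0)$, and let $t_0=T/2$. Let $\varphi\in\mathrm C_c^\infty(B(0,1);[0,1])$ equal one on $B(0,\frac12)$. Choose $\theta>0$ with $n\theta+d+2-nd<0$. For small $\ell>0$ put
\[
\mu=\ell^\theta,\qquad M=\mu\ell^{-d},\qquad A=M^n\ell^{d+2}.
\]
Then $M,A\to\infty$ as $\ell\to0$. Since $M^{n-1}\ell^2=A/\mu\to\infty$, we can choose $\omega\in2\pi\ell^{-2}\mathbb N$ with $M^{n-1}\le\omega\le2M^{n-1}$. Let $Z=\,]t_0,t_0+\ell^2[\times B(0,\ell/2)$ and $\varrho(t)=\min\{\varrho_0,(\ell^2+|t-t_0|)^{1/2}\}$. Define
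\[
m=1+\mu\varrho^{-d}\varphi(x/\varrho)^2,\qquad a=A^{-3/4}M\varphi(2x/\ell)\sin(\omega(t-t_0))\,\mathbf 1_Z,\qquad c=(m+a,m-a).
\]
On $Z$ the function $m$ is comparable to $M$. The continuity equation holds with $J_1=J_2=(m-1)x\dot\varrho/\varrho$ and $b=-\dot a/n$.

The diffusion part of $\cD$ has integral at most $C\mu\int_0^T\varrho^{-2}\dd t\le C\mu\log(1/\ell)$, where $C$ may depend on $\varrho_0$. The same bound holds for the energy and for $\|c-(1,1)\|_{\rL^1}$. By \eqref{eq:C}, the reaction part of $\cD$ is at most $CA^{-3/2}M^n\mathbf 1_Z$, so its integral is at most $CA^{-1/2}$. All these quantities tend to zero with $\ell$.

Now let $(J',b')$ be any admissible fluxes for a trajectory that agrees with $c$ on $Z$. We test \eqref{eq:CE} with $\phi=(1,-1)\,\varphi(2x/\ell)\,(\cos(\omega(t-t_0))-1)\,\mathbf 1_Z$. We have $|\iint\dot\phi\cdot c|\ge A^{1/4}/C$ and $\iint|c||\nabla\phi|^2\le C\mu\le C$. Hence
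\begin{equation}\label{eq:blow}
A^{1/4}\le C\Big(\|b'\|_{\rL^1}+\sum_j\|J'_j/\sqrt{c_j}\|_{\rL^2}\Big),
\end{equation}
with $C$ independent of the ball.

Place such perturbations of the state $(1,1)$ in infinitely many disjoint balls. In the $k$-th ball choose $\ell$ so small that the quantities above are at most $2^{-k}$ and $A\ge k$. The partial sums $c^N$ converge in $\rL^1$ and have bounded energy and dissipation. By \eqref{eq:blow}, their limit admits no integrable fluxes of finite cost.
\end{proof}

Under an energy bound alone, two questions about slow reactions remain open. We have not decided the borderline case $|\alpha^r|_1=|\beta^r|_1=1+2/d$, nor the individual reactions above the threshold that Proposition \ref{prop:sharp} does not cover. Nor do we know whether a renormalized continuity equation in the spirit of \cite{Fis}, with fluxes that need not be integrable, restores the convergence for slow reactions of every order.

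\end{document}
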